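\documentclass[12pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Bp}{\dot B^{-1+\frac{3}{p}}_{p,\infty}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\p}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wstar}{\overset{\ast}{\rightharpoonup}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

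\begin{document}

\title{Global weak Besov solutions of the Navier-Stokes equations by truncation of the source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Albritton and Barker proved that the three-dimensional Navier-Stokes equations have global weak solutions for large data in $\dot B^{-1+3/p}_{p,\infty}$, $3<p<\infty$, with critical forcing, and that these solutions are weak-$\ast$ stable and, for small data, unique. We give a short, self-contained proof of all three theorems. The splitting of Besov spaces behind the original argument is replaced by one pointwise truncation: we continue a Picard iterate to negative times, so that the initial datum becomes part of a source term, and cut this source at a time-dependent height. The resulting \emph{a priori} bound is polynomial in the size of the data.
\end{abstract}

\tableofcontents

\section{Introduction}

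This paper concerns the Cauchy problem for the forced Navier-Stokes equations
\begin{equation}\label{NSE}\tag{NSE}
\left.
\begin{aligned}
\p_t v-\Delta v+v\cdot\nabla v+\nabla\pi&=\dv F\\
\dv v&=0
\end{aligned}
\right\rbrace \text{ in } Q_T:=\R^3\times\,]0,T[
\end{equation}
with large critical data. In~\cite{SS}, Seregin and {\v S}ver{\'a}k looked for solutions with $u_0\in L^3$ in the form of a heat flow plus a correction of finite energy, and showed that this class is closed under weak convergence of the data. Barker, Seregin, and {\v S}ver{\'a}k~\cite{BSS} extended the theory to $L^{3,\infty}$, and Barker~\cite{Bar17} extended it to $\dot B^{-1/4}_{4,\infty}$. Albritton and Barker~\cite{AB} then reached every space $\Bp$, $3<p<\infty$, by replacing the heat flow with a higher Picard iterate. They called the resulting objects \emph{weak Besov solutions}, see Definition~\ref{def:sol} below.

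\emph{Our purpose is to give a simpler proof of the main results of~\cite{AB}, namely Theorems~1.1--1.3 there.} Throughout, $3<q\le p<\infty$ and $0<T\le\infty$. By \emph{data} we mean a pair $(u_0,F)$, where $u_0\in\Bp(\R^3)$ is divergence free and $F\colon Q_T\to\R^{3\times3}$ satisfies
\[
\norm{F}_{\cF_q}:=\esssup_{0<t<T}\,t^{1-\frac{3}{2q}}\norm{F(t)}_{L^q(\R^3)}<\infty .
\]
The letter $M$ always denotes an upper bound for $\norm{u_0}_{\Bp}+\norm{F}_{\cF_q}$.

\begin{theorem}[Existence]\label{thm:exist}
For any data $(u_0,F)$, there is a weak Besov solution on $Q_T$. In particular, when $T=\infty$, there is a global one.
\end{theorem}

\begin{theorem}[Weak-$\ast$ stability]\label{thm:stab}
Let $v^{(n)}$ be weak Besov solutions on $Q_T$ with data $(u_0^{(n)},F^{(n)})$ such that
\begin{equation}\label{eq:dataconv}
u_0^{(n)}\wstar u_0 \text{ in } \Bp(\R^3),\qquad F^{(n)}\wstar F\text{ in }\cF_q .
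\end{equation}
Then, along a subsequence, $v^{(n)}\to v$ in $L^3_\loc(Q_T)$, where $v$ is a weak Besov solution on $Q_T$ with data $(u_0,F)$.
\end{theorem}

\begin{theorem}[Weak-strong uniqueness]\label{thm:uniq}
There is $\varepsilon_0=\varepsilon_0(p,q)>0$ such that data with $M\le\varepsilon_0$ have exactly one weak Besov solution $v$ on $Q_T$. Moreover, $\norm{v(t)}_{L^\infty}\le C(p,q)Mt^{-1/2}$.
\end{theorem}

We also recover the finer statements from the body of~\cite{AB}: the additional modes of convergence (Remark~\ref{rmk:modes}) and uniqueness without smallness of the data (Proposition~\ref{pro:ws}). The applications in~\cite{AB} to blow-up and self-similar solutions are not revisited.

To state the definition, let $S(t)=e^{t\Delta}$, let $\bP$ be the Leray projector, and put
\[
L(G)(t):=\int_0^tS(t-s)\bP\dv G(s)\,ds .
\]
The Picard iterates $P_k$, their sources $G_k$, and their errors $F_k$ are given by $P_{-1}:=0$ and
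\begin{equation}\label{eq:picard}
\begin{gathered}
G_k:=F-P_{k-1}\otimes P_{k-1},\qquad P_k(t):=S(t)u_0+L(G_k)(t),\\
F_k:=P_k\otimes P_k-P_{k-1}\otimes P_{k-1}\qquad(k\ge0).
\end{gathered}
\end{equation}
For $T<\infty$, the \emph{energy class} $\cE_T$ consists of the divergence-free fields in $L^\infty_tL^2_x\cap L^2_t\dot H^1_x(Q_T)$ that are weakly $L^2$-continuous on $[0,T]$ and strongly $L^2$-continuous at $t=0$.

\begin{definition}[Weak Besov solution, {\cite[Definition 1.5]{AB}}]\label{def:sol}
Let $T<\infty$. A field $v$ is a \emph{weak Besov solution} on $Q_T$ with data $(u_0,F)$ if, for some integer $k\ge0$:
\begin{enumerate}[(i)]
\item \eqref{NSE} holds in distributions with a pressure $\pi\in L^{3/2}_\loc(Q_T)$;
\item $u:=v-P_k\in\cE_T$, $u(0)=0$, and $F_\ell\in L^2(Q_T)$ for every $\ell\ge k$;
\item for every $t\in\,]0,T[$ and $0\le\varphi\in C_0^\infty(Q_\infty)$,
\begin{multline}\label{eq:LEI}
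\int_{\R^3}\varphi|v|^2(x,t)\,dx+2\int_{Q_t}\varphi|\nabla v|^2\\
\le\int_{Q_t}|v|^2(\p_t\varphi+\Delta\varphi)+(|v|^2+2\pi)v\cdot\nabla\varphi-2F:\nabla(\varphi v).
\end{multline}
\end{enumerate}
In this case $v$ is \emph{based on} $P_k$. A solution on $Q_\infty$, also called \emph{global}, is a field with these properties for every finite $T$ and a single $k$.
\end{definition}

As in~\cite{AB}, everything depends on an \emph{a priori} estimate for the correction $u$. Set $k(p):=\lceil p/2\rceil-2$. We write $C_M$ for any quantity $C(1+M)^N$ with $C$ and $N$ depending only on $k,p,q$.

\begin{pro}[Decay property]\label{pro:decay}
Let $v$ be a weak Besov solution on $Q_T$, let $k\ge k(p)$, and let $u=v-P_k$. For every finite $t\in\,]0,T]$,
\begin{equation}\label{eq:decay}
\norm{u(t)}_{L^2}^2+\int_{Q_t}|\nabla u|^2\le C_M\,t^{\frac12}.
\end{equation}
\end{pro}

The difficulty is that the Gronwall coefficient $\norm{P_k(t)}_{L^\infty}^2$ in the energy inequality for $u$ may be a large multiple of $1/t$. The known remedy goes back to C.~P.~Calder{\'o}n~\cite{Cal} and was adapted to this setting in~\cite{BSS,Bar17,AB}: split $u_0$ into a part of finite energy and a subcritical part. In~\cite{AB}, the splitting is built from Littlewood-Paley blocks in two stages, and a second splitting treats $F$. Both must preserve the critical norms, because the Picard iteration is then run again from the subcritical data and compared with the original one. Lemari{\'e}-Rieusset~\cite{LR19,LR21} obtains related splittings by interpolation, in connection with Barker's uniqueness theorem~\cite{Bar18}, and Popkin~\cite{Pop} applies the splitting of~\cite{AB} to supercritical data. In those works, too, it is the initial datum that is split.

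Our observation is that one can split the Picard iterate itself, and that this is a linear problem with an elementary solution.

\begin{lemma}[Splitting of the Picard iterate]\label{lem:split}
Let $(u_0,F)$ be data on $Q_1$, $k\ge0$, and $\delta:=1/(4p)$. Then $P_k=W+Z$ on $Q_1$, where
\begin{equation}\label{eq:West}
\norm{W(t)}_{L^\infty}\le C(p)\big(M+t^{-\frac12+\delta}\big),
\end{equation}
and $Z\in\cE_1$ solves $\p_tZ-\Delta Z=\bP\dv G^\sharp$ for a tensor field $G^\sharp$, with
\begin{equation}\label{eq:Zest}
\norm{G^\sharp}_{L^2(Q_1)}+\norm{Z}_{L^\infty_tL^2_x(Q_1)}+\norm{\nabla Z}_{L^2(Q_1)}+\norm{Z}_{L^4(Q_1)}\le C_M .
\end{equation}
\end{lemma}

Indeed, continue $P_k$ to $t<0$ by $S(|t|)u_0$. The result solves the Stokes system across $t=0$, with a source that obeys the same type of bound as $F$. We cut this source at height $|t|^{-1+\delta}$. The low part produces $W$ and the high part produces $Z$. Thus the initial datum, the force, and the nonlinear terms are handled in one step, with no frequency decomposition, no interpolation of Besov spaces, and no second Picard iteration. The constant in~\eqref{eq:decay} comes out polynomial in $M$, whereas the one recorded in~\cite[Section 3.2]{AB} is exponential.

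There are three smaller simplifications. A single identity replaces the separate transfers of energy inequalities between $v$ and its corrections. The Picard iterates converge pointwise under~\eqref{eq:dataconv}, so they need no compactness argument. Finally, for small data every weak Besov solution is seen directly to be the limit of the Picard iterates, so no theory of mild solutions is needed.

Several ideas are borrowed. Cutting by height is Calder{\'o}n's device, and our continuation to negative times is a form of the reproducing formula for the heat semigroup. Modifying a background flow to make the drift term small, at the price of a finite-energy error, is familiar from Hopf's extension and from the work of Bradshaw and Tsai~\cite{BT}. Lemma~\ref{lem:forcing} is due to~\cite{AB} (compare~\cite{GIP}) and is reproved below. The compactness argument follows the scheme of~\cite{SS,AB}, and the energy defect is used in the spirit of Duchon and Robert~\cite{DR}. The use of a decay rate to obtain uniqueness comes from~\cite{DZ,Bar18,AB}.

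\section{Preliminaries}

\subsection{Function spaces}

We write $\norm{\cdot}_a$ for the norm of $L^a(\R^3)$ and $B(R)$ for the ball of radius $R$ about the origin. Our conventions are $(f\otimes g)_{ij}=f_ig_j$, $(\nabla f)_{ij}=\p_jf_i$, and $(\dv G)_i=\p_jG_{ij}$. For $1\le a\le\infty$, set
\[
\norm{f}_{\cK_a}:=\esssup_{0<t<T}t^{\frac12-\frac{3}{2a}}\norm{f(t)}_a,\qquad
\norm{G}_{\cF_a}:=\esssup_{0<t<T}t^{1-\frac{3}{2a}}\norm{G(t)}_a,
\]
and $\norm{f}_X:=\max(\norm{f}_{\cK_p},\norm{f}_{\cK_\infty})$. By H{\"o}lder's inequality, $\norm{f}_{\cK_m}\le\norm{f}_X$ for $p\le m\le\infty$, and
\begin{equation}\label{eq:holder}
\norm{f\otimes g}_{\cF_c}\le\norm{f}_{\cK_a}\norm{g}_{\cK_b},\qquad \tfrac1c=\tfrac1a+\tfrac1b .
\end{equation}

The Besov norm of $u_0$ is equivalent to $\sup_{t>0}t^{\frac12-\frac{3}{2p}}\norm{S(t)u_0}_p$, see~\cite[Theorem 2.34]{BCD}, and we take this as its definition. The norms of the data are then exactly invariant under the Navier-Stokes scaling. The convergence~\eqref{eq:dataconv} means that the data are bounded and converge in $\cS'(\R^3)$ and $\cD'(Q_T)$, respectively. When convenient, we extend $F$ by zero outside $Q_T$. By the Sobolev inequality, $\cE_T\subset L^2(Q_T)\cap L^{10/3}(Q_T)$.

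\subsection{Linear estimates}

The operator $S(t)\bP\dv$ is convolution with a kernel $K_t$ satisfying $|K_t(x)|\le C(\sqrt t+|x|)^{-4}$, see~\cite[Chapter 11]{LR02}. Young's inequality therefore gives
\begin{equation}\label{eq:oseen}
\norm{S(t)\bP\dv G}_b\le Ct^{-\frac12-\frac32(\frac1a-\frac1b)}\norm{G}_a,\qquad1\le a\le b\le\infty .
\end{equation}
For $\alpha,\beta<1$ and $t>0$, a change of variables shows that
\begin{equation}\label{eq:beta}
\int_0^t\frac{ds}{(t-s)^{\alpha}s^{\beta}}=Ct^{1-\alpha-\beta},\quad\text{and}\quad
\int_{-\infty}^t\frac{ds}{(t-s)^{\alpha}|s|^{\beta}}=Ct^{1-\alpha-\beta}\ \text{ if }\alpha+\beta>1 .
\end{equation}
Hence $L\colon\cF_a\to\cK_a$ is bounded for $1\le a<\infty$, and $L\colon\cF_a\to\cK_\infty$ is bounded for $3<a<\infty$, uniformly in $T$. In particular, $L$ maps both $\cF_p$ and $\cF_q$ into $X$. So there is $C_0=C_0(p,q)$ such that
\begin{equation}\label{eq:Pk}
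\norm{P_k}_X\le C_0\big(M+\norm{P_{k-1}}_X^2\big),\qquad\text{whence}\qquad\norm{P_k}_X\le C_M .
\end{equation}

The initial datum is encoded by the tensor field $A(s):=-2\nabla S(s)u_0$. Since $u_0$ is divergence free, $\bP\dv A(s)=-2\Delta S(s)u_0$. Thus, for $s>0$ and $t\ge0$,
\begin{equation}\label{eq:A}
\norm{A(s)}_p\le CMs^{-1+\frac{3}{2p}},\qquad S(t+s)\bP\dv A(s)=-\p_s\big[S(t+2s)u_0\big].
\end{equation}

Let $\Pi G:=\Delta^{-1}\dv\dv G$, so that $\bP\dv G=\dv G-\nabla\Pi G$. By the Calder{\'o}n-Zygmund theorem, $\Pi$ is bounded on $L^a$ for $1<a<\infty$. The iterate $P_k$ solves
\begin{equation}\label{eq:Pkeq}
\p_tP_k-\Delta P_k+\nabla\Pi G_k=\dv G_k,\qquad\dv P_k=0,
\end{equation}
and is continuous in $\cS'$ up to $t=0$. On every cylinder $B(R)\times\,]\epsilon,T[$ with $0<\epsilon<T<\infty$, the fields $P_k$, $G_k$, $\Pi G_k$ are bounded in $L^2$ in terms of $M$. By the Caccioppoli inequality for the heat equation, so is $\nabla P_k$.

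We also use the energy estimate for the Stokes system. If $T<\infty$, $z_0\in L^2$ is divergence free, and $G\in L^2(Q_T)$, then $z=Sz_0+L(G)$ belongs to $\cE_T$, $z(0)=z_0$, and
\begin{equation}\label{eq:stokes}
\norm{z(t)}_2^2+\int_{Q_t}|\nabla z|^2\le\norm{z_0}_2^2+\int_{Q_t}|G|^2 .
\end{equation}

\begin{lemma}[Finite energy forcing]\label{lem:forcing}
If $k\ge k(p)$, then $\norm{F_k}_{\cF_2}\le C_M$, that is, $\norm{F_k(t)}_2\le C_Mt^{-1/4}$.
\end{lemma}

\begin{proof}
We have $P_{j+1}-P_j=-L(F_j)$ and $|F_{j+1}|\le(|P_{j+1}|+|P_j|)\,|P_{j+1}-P_j|$. Therefore, if $p\le m\le\infty$, $2\le a<\infty$, and $\frac1c=\frac1a+\frac1m$,
\begin{equation}\label{eq:gain}
\norm{F_{j+1}}_{\cF_c}\le C\big(\norm{P_{j+1}}_X+\norm{P_j}_X\big)\norm{F_j}_{\cF_a}.
\end{equation}
Take $m=2k(p)+4\ge p$. Then $F_0\in\cF_{m/2}$ by~\eqref{eq:holder}, and~\eqref{eq:gain} gives $F_j\in\cF_{m/(j+2)}$ for $j\le k(p)$. At $j=k(p)$ the exponent equals $2$. For larger $j$, use~\eqref{eq:gain} with $m=\infty$. The bounds follow from~\eqref{eq:Pk}.
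\end{proof}

\section{Weak Besov solutions}

\subsection{Basic properties}

In this subsection $T<\infty$. If $F_\ell\in L^2(Q_T)$, then $P_{\ell+1}-P_\ell=-L(F_\ell)$ belongs to $\cE_T$ and vanishes at $t=0$, by~\eqref{eq:stokes}. For a solution based on $P_k$, this applies to all $\ell\ge\min(k,k(p))$, by Definition~\ref{def:sol} and Lemma~\ref{lem:forcing}. Hence \emph{every weak Besov solution is based on $P_k$ for every $k\ge k(p)$}.

Let $v$ and $z$ be divergence-free fields in $L^3_\loc(Q_T)$ with gradients in $L^2_\loc$, and let $\rho\in L^{3/2}_\loc$, $H\in L^2_\loc$. We define the \emph{energy defect} to be the distribution
\[
D_v(z,\rho,H):=(\p_t-\Delta)\frac{|z|^2}{2}+|\nabla z|^2+\dv\Big(\frac{|z|^2}{2}v+\rho z\Big)-z\cdot\dv H,
\]
where $z\cdot\dv H$ acts by $\varphi\mapsto-\int H:\nabla(\varphi z)$. Adding a function of time to $\rho$ does not change it.

For $v\in P_k+\cE_T$, the local energy inequality~\eqref{eq:LEI} is equivalent to
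\begin{equation}\label{eq:defect}
D_v(v,\pi,F)\le0\quad\text{in }\cD'(Q_T).
\end{equation}
To get~\eqref{eq:defect}, take $\varphi$ supported in $Q_t$. Conversely, test~\eqref{eq:defect} with $\varphi\eta_\epsilon$, where $\eta_\epsilon$ decreases smoothly from $1$ to $0$ on $[t-\epsilon,t]$, and let $\epsilon\downarrow0$. This gives~\eqref{eq:LEI} for every $t$, because $v$ is weakly continuous in $L^2_\loc$ at positive times, so that $s\mapsto\int\varphi|v|^2(x,s)\,dx$ is lower semicontinuous.

We call a divergence-free field $W$ a \emph{background with source} $G\in L^2_\loc(Q_T)$ if $W$ is bounded on $\R^3\times\,]\epsilon,T[$ for each $\epsilon>0$, $\nabla W\in L^2_\loc(Q_T)$, and
\[
\p_tW-\Delta W+\nabla\sigma=\dv G\quad\text{for some }\sigma\in L^{3/2}_\loc(Q_T).
\]
For example, $P_k$ is a background with source $G_k$. The next lemma says that subtracting a background leaves the defect unchanged.

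\begin{lemma}[Invariance of the defect]\label{lem:defect}
Let $(v,\pi)$ solve~\eqref{NSE} in distributions, with $v\in L^3_\loc$, $\nabla v\in L^2_\loc$, and $\pi\in L^{3/2}_\loc$. Let $W$ be a background with source $G$, and put
\begin{equation}\label{eq:wH}
w:=v-W,\qquad\rho:=\pi-\sigma,\qquad H:=F-G-W\otimes v .
\end{equation}
Then
\begin{equation}\label{eq:weq}
\p_tw-\Delta w+\nabla\rho=\dv(H-w\otimes v)\qquad\text{and}\qquad D_v(w,\rho,H)=D_v(v,\pi,F).
\end{equation}
\end{lemma}

\begin{proof}
The first identity is the difference of the equations for $v$ and $W$. For the second, let $D_0$ denote the defect without the term $\dv(|z|^2v/2)$. For smooth arguments,
\[
D_0(z,\rho,H)=z\cdot(\p_tz-\Delta z+\nabla\rho-\dv H).
\]
Mollify the equations for $v$ and $w$ in space and time, and denote mollification by a subscript $\epsilon$. We obtain
\[
D_0(v_\epsilon,\pi_\epsilon,F_\epsilon)-D_0(w_\epsilon,\rho_\epsilon,F_\epsilon-G_\epsilon)=-W_\epsilon\cdot(v\cdot\nabla v)_\epsilon .
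\]
Since $v\cdot\nabla v\in L^{6/5}_\loc$ and $W\in L^6_\loc$, we may let $\epsilon\downarrow0$. Now insert
\[
w\cdot\dv(W\otimes v)=\dv\big((W\cdot w)v\big)-W\cdot(v\cdot\nabla w),\qquad \tfrac12|v|^2-\tfrac12|w|^2=W\cdot w+\tfrac12|W|^2 .
\]
The terms $\dv((W\cdot w)v)$ cancel, and we are left with
\[
D_v(v,\pi,F)-D_v(w,\rho,H)=-W\cdot(v\cdot\nabla W)+\dv\big(\tfrac12|W|^2v\big)=0 .\qedhere
\]
\end{proof}

\begin{lemma}[Energy inequality]\label{lem:energy}
Let $v$ be a weak Besov solution on $Q_T$ and $W$ a background. In the notation~\eqref{eq:wH}, suppose that $w\in\cE_T$ and $H\in L^2(Q_T)$. Then $\rho=\Pi(H-w\otimes v)$ up to a function of time, and
\begin{equation}\label{eq:energy}
\norm{w(t)}_2^2+\int_{Q_t}|\nabla w|^2\le\norm{w(0)}_2^2+\int_{Q_t}|H|^2,\qquad0\le t\le T .
\end{equation}
\end{lemma}

\begin{proof}
\textit{1. Pressure}. On each strip $\R^3\times\,]\epsilon,T[$, the field
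\[
\Sigma:=H-w\otimes v=-w\otimes w+(H-w\otimes W)
\]
belongs to $L^{3/2}+L^2$, and so does $\Pi\Sigma$. By~\eqref{eq:weq},
\[
\nabla(\rho-\Pi\Sigma)=\Delta w-\p_tw+\bP\dv\Sigma .
\]
After integration against a test function of time, this is an element of $H^{-2}(\R^3)$ that is both curl free and divergence free. It vanishes, by the Fourier transform. We may thus take $\rho=\Pi\Sigma$.

\textit{2. Energy}. By Lemma~\ref{lem:defect}, $D_v(w,\rho,H)\le0$. Test this with $\eta(t)\psi(x/R)$, where $\eta,\psi\ge0$ are test functions and $\psi=1$ near the origin. Since $w\in L^2\cap L^3(Q_T)$, the functions $|w|^2$, $|w|^2|v|$, $|\rho||w|$, and $|H||w|$ are integrable on each strip. The terms with derivatives of $\psi$ therefore vanish as $R\to\infty$, and
\[
\frac{d}{dt}\norm{w}_2^2+2\norm{\nabla w}_2^2\le-2\int_{\R^3}H:\nabla w\le\norm{H}_2^2+\norm{\nabla w}_2^2\quad\text{in }\cD'(]0,T[).
\]
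Thus $\norm{w(t)}_2^2+\int_{Q_t}(|\nabla w|^2-|H|^2)$ is non-increasing outside a null set of times. This function is continuous at $t=0$ and lower semicontinuous on $[0,T]$, which proves~\eqref{eq:energy}.
\end{proof}

For the background $W=P_k$, we have $w=u$ and
\begin{equation}\label{eq:Hk}
H=-F_k-P_k\otimes u .
\end{equation}
We do not yet know that this field belongs to $L^2(Q_T)$. That is why a better background is needed.

\subsection{Uniform decay estimate}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
\textit{1. The initial datum as a source}. Extend $F$ by zero to negative times, and define on $\R^3\times\,]-1,1[$
\[
G:=E+F,\qquad E(t):=\begin{cases}A(|t|),&t<0,\\ -P_{k-1}\otimes P_{k-1}(t),&t>0.\end{cases}
\]
By~\eqref{eq:Pk} and~\eqref{eq:A}, $\norm{E(t)}_p\le C_M|t|^{-1+\frac{3}{2p}}$. Integrating the identity in~\eqref{eq:A} over $0<s<1$ and using~\eqref{eq:picard}, we find
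\begin{equation}\label{eq:rep}
P_k(t)=S(t+2)u_0+\int_{-1}^tS(t-s)\bP\dv G(s)\,ds,\qquad0<t<1 .
\end{equation}

\textit{2. Truncation}. Put $h(t):=|t|^{-1+\delta}$ and
\[
G^\sharp:=G\,\mathbf 1_{\{|G|>h\}},\qquad Z(t):=\int_{-1}^tS(t-s)\bP\dv G^\sharp(s)\,ds,\qquad W:=P_k-Z .
\]
Since $|G-G^\sharp|\le h$, formulas~\eqref{eq:rep}, \eqref{eq:oseen}, and~\eqref{eq:beta} give
\[
\norm{W(t)}_\infty\le CM+C\int_{-1}^t(t-s)^{-\frac12}|s|^{-1+\delta}\,ds\le C(p)\big(M+t^{-\frac12+\delta}\big).
\]

\textit{3. The high part}. Let $a\in\{2,3\}$. At each point, $|G|\le2|E|$ or $|G|\le2|F|$, so
\[
|G^\sharp|^a\le h^{a-p}|2E|^p+h^{a-q}|2F|^q .
\]
Integrate in $x$. Since $\delta p=1/4$ and $|t|<1$,
\begin{equation}\label{eq:Gsharp}
\norm{G^\sharp(t)}_a^a\le C_M\sum_{r\in\{p,q\}}|t|^{\frac32-a-\delta(r-a)}\le C_M|t|^{\frac54-a}.
\end{equation}
For $a=2$, the right-hand side is integrable on $]-1,1[$. Hence~\eqref{eq:stokes}, started at time $-1$, shows that $Z\in\cE_1$ and bounds the first three terms in~\eqref{eq:Zest}. For $a=3$, we combine~\eqref{eq:Gsharp} with~\eqref{eq:oseen} and~\eqref{eq:beta}:
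\[
\norm{Z(t)}_4\le C_M\int_{-1}^t(t-s)^{-\frac58}|s|^{-\frac{7}{12}}\,ds\le C_Mt^{-\frac{5}{24}} .
\]
The right-hand side belongs to $L^4(0,1)$, which bounds the last term.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:decay}]
In view of~\eqref{eq:West}, we can fix $\tau=c(p)(1+M)^{-2}\le1$ so that the field $W$ of Lemma~\ref{lem:split} satisfies
\begin{equation}\label{eq:tau}
\int_0^\tau\norm{W(t)}_\infty^2\,dt\le\frac14
\end{equation}
for all data of size at most $M$.

\textit{1. Scaling}. Given $t$, let $\lambda=(t/\tau)^{1/2}$. Then $\lambda v(\lambda x,\lambda^2s)$ is a weak Besov solution on $Q_\tau$ with data of size at most $M$, and its Picard iterates are the rescaled $P_k$. The left-hand side of~\eqref{eq:decay} is $\lambda$ times the corresponding quantity for the rescaled solution at time $\tau$. As $\lambda\le C_Mt^{1/2}$, it suffices to bound that left-hand side by $C_M$ when $t=T=\tau$.

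\textit{2. Energy relative to $W$}. The field $W=P_k-Z$ is a background with source $G_k-G^\sharp$, and $w=v-W=u+Z\in\cE_\tau$. The tensor in~\eqref{eq:wH} is
\[
H=P_{k-1}\otimes P_{k-1}+G^\sharp-W\otimes W-W\otimes w=H_0-W\otimes w,
\]
where
\[
H_0:=G^\sharp-F_k+W\otimes Z+Z\otimes W+Z\otimes Z .
\]
By Lemma~\ref{lem:forcing}, \eqref{eq:Zest}, and~\eqref{eq:tau}, we have $\norm{H_0}_{L^2(Q_\tau)}\le C_M$. Also $W\otimes w\in L^2(Q_\tau)$ by~\eqref{eq:tau}. Lemma~\ref{lem:energy} applies and gives, for $t\le\tau$,
\[
\norm{w(t)}_2^2+\int_{Q_t}|\nabla w|^2\le\norm{Z(0)}_2^2+2\norm{H_0}_{L^2(Q_\tau)}^2+\frac12\sup_{s\le\tau}\norm{w(s)}_2^2 .
\]
The supremum is finite and can be absorbed. So the left-hand side is at most $C_M$, and by~\eqref{eq:Zest} the same is true for $u=w-Z$.
\end{proof}

\subsection{Weak-$\ast$ stability}

A superscript $(n)$ will mark objects built from the data $(u_0^{(n)},F^{(n)})$.

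\begin{lemma}[Convergence of the Picard iterates]\label{lem:pointwise}
Under~\eqref{eq:dataconv}, $P_k^{(n)}\to P_k$ at every point of $Q_T$, for each $k$.
\end{lemma}

\begin{proof}
Fix $(x,t)\in Q_T$. The heat kernel is a Schwartz function, so $S(t)u_0^{(n)}(x)\to S(t)u_0(x)$. Next, $L(G)(x,t)$ is the integral of $G(y,s)$ against $K_{t-s}(x-y)$ over $Q_t$. For $3<r<\infty$,
\[
\int_0^t\norm{K_{t-s}}_{r'}\,s^{-1+\frac{3}{2r}}\,ds\le C\int_0^t(t-s)^{-\frac12-\frac{3}{2r}}s^{-1+\frac{3}{2r}}\,ds<\infty,
\]
and test functions are dense in this weighted $L^1_sL^{r'}_y$ space. Hence $L(G^{(n)})(x,t)\to L(G)(x,t)$ whenever $G^{(n)}$ is bounded in $\cF_r$ and tends to $G$ in distributions. This applies to $F^{(n)}$ with $r=q$. By induction on $k$, \eqref{eq:Pk}, and dominated convergence, it also applies to $P_{k-1}^{(n)}\otimes P_{k-1}^{(n)}$ with $r=p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
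By a diagonal argument, we may assume that $T<\infty$. Let $k=k(p)$, let $M$ bound all the data, and put $u^{(n)}=v^{(n)}-P_k^{(n)}$. Subsequences are not relabeled.

\textit{1. Bounds}. By~\eqref{eq:decay}, $u^{(n)}$ is bounded in $L^\infty_tL^2_x\cap L^2_t\dot H^1_x(Q_T)$, hence in $L^3\cap L^{10/3}(Q_T)$, and
\[
\norm{u^{(n)}(t)}_2\,\norm{P_k^{(n)}(t)}_\infty\le C_Mt^{-\frac14}.
\]
Therefore the tensors $H^{(n)}$ in~\eqref{eq:Hk} are bounded in $L^2(Q_T)$. In the decomposition
\begin{equation}\label{eq:Sigma}
\Sigma^{(n)}:=H^{(n)}-u^{(n)}\otimes v^{(n)}=-u^{(n)}\otimes u^{(n)}+\big(H^{(n)}-u^{(n)}\otimes P_k^{(n)}\big),
\end{equation}
the first term is bounded in $L^{3/2}(Q_T)$ and the second in $L^2(Q_T)$. By Lemmas~\ref{lem:defect} and~\ref{lem:energy},
\begin{equation}\label{eq:un}
\p_tu^{(n)}-\Delta u^{(n)}=\bP\dv\Sigma^{(n)},\qquad D_{v^{(n)}}\big(u^{(n)},\Pi\Sigma^{(n)},H^{(n)}\big)\le0 .
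\end{equation}
In particular, $\p_tu^{(n)}$ is bounded in $L^{3/2}_tH^{-2}_x(Q_T)$.

\textit{2. Compactness}. By the Aubin-Lions lemma~\cite{Sim}, these bounds in $L^2_tH^1_x$ and $L^{3/2}_tH^{-2}_x$ make $u^{(n)}$ precompact in $L^2(B(R)\times\,]0,T[)$ for every $R$. The $L^{10/3}$ bound upgrades this to $L^3$. Using also the Arzel{\`a}-Ascoli theorem, we find a subsequence with
\begin{gather*}
u^{(n)}\to u\text{ in }L^3(B(R)\times\,]0,T[)\text{ for all }R,\qquad\nabla u^{(n)}\wto\nabla u\text{ in }L^2(Q_T),\\
u^{(n)}(t)\wto u(t)\text{ in }L^2(\R^3),\text{ uniformly in }t\in[0,T].
\end{gather*}
The limit is weakly continuous and inherits the bound $\norm{u(t)}_2\le C_Mt^{1/4}$. Thus $u\in\cE_T$ and $u(0)=0$. Together with Lemma~\ref{lem:forcing}, this shows that $v:=P_k+u$ satisfies Definition~\ref{def:sol}(ii).

\textit{3. Passage to the limit}. Define $H$ and $\Sigma$ from $u$ by~\eqref{eq:Hk} and~\eqref{eq:Sigma}. By Lemma~\ref{lem:pointwise} and~\eqref{eq:Pk}, $v^{(n)}\to v$ in $L^3_\loc$ and $H^{(n)}\to H$ in $L^2_\loc$. The two terms in~\eqref{eq:Sigma} converge in $L^1_\loc$, hence weakly in $L^{3/2}(Q_T)$ and $L^2(Q_T)$, respectively. So $\Pi\Sigma^{(n)}\wto\Pi\Sigma$ in $L^{3/2}(B(R)\times\,]0,T[)$.

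The equation in~\eqref{eq:un} therefore passes to the limit. Adding~\eqref{eq:Pkeq} and noting that $G_k+\Sigma=F-v\otimes v$, we see that $v$ solves~\eqref{NSE} with $\pi=\Pi G_k+\Pi\Sigma$. In the defect in~\eqref{eq:un}, the term $|\nabla u^{(n)}|^2$ is lower semicontinuous against non-negative test functions. Every other term converges, since it contains at most one factor that converges only weakly. Hence $D_v(u,\Pi\Sigma,H)\le0$. By Lemma~\ref{lem:defect}, this is~\eqref{eq:defect}.
\end{proof}

\begin{remark}[Further modes of convergence]\label{rmk:modes}
For $T<\infty$, the proof also gives the convergences listed in~\cite[Section 3.4]{AB}. On each cylinder $B(R)\times\,]\epsilon,T[$, we have $v^{(n)}\to v$ strongly in $L^3$ and weakly-$\ast$ in $L^\infty_tL^2_x$, and $\nabla v^{(n)}\wto\nabla v$ in $L^2$, by Step~2 and the bounds following~\eqref{eq:Pkeq}. The pressures $\Pi G_k^{(n)}+\Pi\Sigma^{(n)}$ converge weakly in $L^{3/2}$ there, because the two terms of $G_k^{(n)}$ converge weakly in $L^q$ and $L^p$ on $\R^3\times\,]\epsilon,T[$. Finally, $v^{(n)}\to v$ in $C([0,T];\cS')$. For $u^{(n)}$, this is Step~2. For $P_k^{(n)}$, equation~\eqref{eq:Pkeq} bounds $|\frac{d}{dt}\langle P_k^{(n)},\phi\rangle|$, $\phi\in\cS$, by an integrable function independent of $n$, so the pointwise convergence of $\langle P_k^{(n)}(t),\phi\rangle$ is uniform.
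\end{remark}

To prove existence, we use the classical construction of suitable Leray-Hopf solutions, see~\cite[Appendix]{CKN} and~\cite{LR16}.

\begin{pro}[Suitable Leray-Hopf solutions]\label{pro:leray}
Let $u_0\in L^2(\R^3)$ be divergence free and $F\in C_0^\infty(Q_\infty)$. Then~\eqref{NSE} has a distributional solution $(v,\pi)$ on $Q_\infty$ with $\pi\in L^{3/2}_\loc$, $v\in\cE_T$ for all $T<\infty$, and $v(0)=u_0$, which satisfies~\eqref{eq:defect}.
\end{pro}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Extending $F$ by zero, we may assume that $T=\infty$.

\textit{1. Approximation of the data}. Let $F^{(n)}\in C_0^\infty(Q_\infty)$ be the mollification at scale $1/(2n)$ of $F\,\mathbf 1_{B(n)\times]1/n,n[}$. Then $\norm{F^{(n)}}_{\cF_q}\le2M$ and $F^{(n)}\to F$ in distributions. Let
\[
u_0^{(n)}:=\int_{1/n}^nS(s)\bP\dv\big(\mathbf 1_{B(n)}A(s)\big)\,ds .
\]
This field is divergence free and belongs to $L^2\cap L^\infty$, by~\eqref{eq:oseen}. Moreover,
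\[
\norm{S(t)u_0^{(n)}}_p\le CM\int_0^\infty(t+s)^{-\frac12}s^{-1+\frac{3}{2p}}\,ds=CMt^{-\frac12+\frac{3}{2p}} .
\]
For $\phi\in\cS$, we have $\norm{\nabla S(s)\bP\phi}_{p'}\le C_\phi(1+s)^{-1/2}$. Dominated convergence and~\eqref{eq:A} then give
\[
\langle u_0^{(n)},\phi\rangle\to-\int_0^\infty\p_s\langle S(2s)u_0,\phi\rangle\,ds=\langle u_0,\phi\rangle .
\]
Thus~\eqref{eq:dataconv} holds.

\textit{2. Conclusion}. Let $v^{(n)}$ be given by Proposition~\ref{pro:leray} for these data, and let $T'<\infty$. By~\eqref{eq:stokes}, $v^{(n)}-P_0^{(n)}$ belongs to $\cE_{T'}$ and vanishes at $t=0$. By~\eqref{eq:oseen} and induction, every $P_\ell^{(n)}$ belongs to $L^\infty(0,T';L^2\cap L^\infty)$, so $F_\ell^{(n)}\in L^2(Q_{T'})$ for all $\ell\ge0$. Hence $v^{(n)}$ is a global weak Besov solution based on $P_0^{(n)}$, and Theorem~\ref{thm:stab} completes the proof.
\end{proof}

\subsection{Weak-strong uniqueness}

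\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
A solution exists by Theorem~\ref{thm:exist}. If $\varepsilon_0$ is small enough, then~\eqref{eq:Pk} and~\eqref{eq:gain} give
\[
\norm{P_k}_X\le2C_0M\le\tfrac14\quad(k\ge0),\qquad\norm{F_{k+1}}_{\cF_2}\le\tfrac12\norm{F_k}_{\cF_2}\quad(k\ge k(p)).
\]
Let $v$ be any weak Besov solution. For $k\ge k(p)$, put
\[
m_k:=\sup_{0<t<T}t^{-\frac12}\norm{v(t)-P_k(t)}_2^2,
\]
which is finite by Proposition~\ref{pro:decay}. The tensor~\eqref{eq:Hk} satisfies
\[
\norm{H(t)}_2^2\le2\big(\norm{F_k}_{\cF_2}^2+\tfrac{1}{16}m_k\big)t^{-\frac12}.
\]
Lemma~\ref{lem:energy} therefore yields $m_k\le4\norm{F_k}_{\cF_2}^2+m_k/4$, so $m_k\to0$. Thus $v$ is the limit of the Picard iterates. It is determined by the data, and $\norm{v}_{\cK_\infty}\le2C_0M$.
\end{proof}

The same lemma gives the general form of weak-strong uniqueness from~\cite[Section 3.5]{AB}, with an explicit constant.

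\begin{pro}[Uniqueness for large data]\label{pro:ws}
Let $v$ and $\tilde v$ be weak Besov solutions on $Q_T$ with the same data. Suppose that $v\in\cK_\infty$ and that, for some $T_0\in\,]0,T]$, we have $t^{1/2}\norm{v(t)}_\infty\le1/2$ for a.e.\ $t<T_0$. Then $\tilde v=v$ on $Q_T$.
\end{pro}

\begin{proof}
We may assume that $T<\infty$. The difference $w=\tilde v-v$ belongs to $\cE_T$, and $\norm{w(t)}_2^2\le C_Mt^{1/2}$ by Proposition~\ref{pro:decay}. Apply Lemma~\ref{lem:energy} to $\tilde v$ with the background $v$, whose source is $F-v\otimes v$. Here $H=-v\otimes w\in L^2(Q_T)$, so
\[
\norm{w(t)}_2^2\le\int_0^t\norm{v(s)}_\infty^2\norm{w(s)}_2^2\,ds .
\]
It follows that the finite quantity $m:=\sup_{0<t\le T_0}t^{-1/2}\norm{w(t)}_2^2$ satisfies $m\le m/2$. Hence $w=0$ up to time $T_0$. After that time $v$ is bounded, and Gronwall's lemma gives $w=0$ on $Q_T$.
\end{proof}

\end{document}
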